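\documentclass[11pt]{report}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1.25in,left=1.25in,right=1.25in]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\Gam}{\boldsymbol{\Gamma}}
\newcommand{\Sig}{\boldsymbol{\Sigma}}
\newcommand{\Proj}{\boldsymbol{\Pi}}
\newcommand{\Cw}{\mathbf{C}_w}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Km}{K_{\min}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}

\title{\bf A Short Derivation of the Capacity of\\ Narrowband PLC Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\chapter*{Abstract}
Shlezinger and Dabora determined the capacity of the discrete-time narrowband
power line channel, a periodically time-varying filter with additive
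cyclostationary Gaussian noise. Their main theorem expresses it as a limit of
finite water-filling rates, and a second theorem expresses it as a
water-filling integral. We give short proofs of both. For the limit, we average
out the initial state before applying Fano's inequality, so that the converse
takes one paragraph. For the integral, we show that a finite block of the
channel differs from every member of a one-parameter family of circular
channels by a positive semidefinite matrix of bounded rank, and we average over
the parameter. The only coding theorem used is that of the memoryless Gaussian
channel. No Toeplitz limit theorem or entropy-rate formula is needed, and
spectral nulls of the filter and of the noise are allowed.

\chapter*{Keywords}
Channel capacity, cyclostationary noise, power line communications,
water-filling, eigenvalue interlacing.

\chapter{Introduction}
\label{ch:intro}
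In narrowband (NB) power line communications (PLC), both the medium and the
disturbances on it follow the mains cycle. The usual description is therefore a
linear periodically time-varying (LPTV) filter followed by additive
cyclostationary Gaussian noise (ACGN). The capacity of this channel in discrete
time was found by Shlezinger and Dabora \cite{SD}.

Their main result, \cite[Thm.~1]{SD}, concerns the memoryless vector channel
that remains when a few outputs are dropped from each block. It says that the
rates of these vector channels converge to the capacity. The proof, which builds
on \cite{HM,Verdu,GE}, studies mutual information conditioned on the initial
state. It passes through three propositions and three lemmas, and includes an
integration over the state and a mean value argument to handle an infimum of
suprema. The integral formula \cite[Thm.~2]{SD} is obtained separately, by
invoking the coding theorem of Brandenburg and Wyner \cite{BW} for vector
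channels with memory.

The later treatments known to us also rest on substantial results. The work
\cite{SSD} obtains a limit formula from the general theory of information
stability, and \cite{LC} relies on \cite{BW} and on Pinsker's formula for
Gaussian information rates. For scalar stationary noise, Kim
\cite[Sec.~III]{Kim} avoids Szeg\H{o}'s eigenvalue distribution theorem by
working with superadditivity and Gaussian entropy rates. The circular-channel
method of \cite{HM,GE,SZMD} proves that channels with and without wrap-around
have asymptotically equal capacities, and then passes from sums over frequencies
to integrals.

\section*{Main Contributions and Organization}
We prove both theorems of \cite{SD} under their original hypotheses. Two
observations shorten the work.

The first is that a code which is reliable for every initial state remains
reliable when the state is averaged out. After this averaging, a delayed
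codeword is simply an input to \emph{one} use of the vector channel, and Fano's
inequality finishes the converse. No information quantity conditioned on the
state ever appears. This replaces \cite[App.~B]{SD}.

The second is that the vector channel can be completed to a circular channel
with an arbitrary phase $\theta$ at the wrap-around. Weyl's inequalities compare
the two for each $\theta$, and the average over $\theta$ equals the
water-filling integral \emph{exactly, at every block length}. One chain of
inequalities then gives the integral formula, the optimal input, and a bound on
the speed of convergence. The circular channels enter only as matrices, so
nothing has to be proved about their codes, and there are no Riemann sums to
control. This replaces the appeal to \cite{BW}.

The theorems themselves belong to \cite{SD}, and the tools have earlier sources.
Guard intervals, zero prefixes and circular channels appear in
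\cite{HM,GE,SZMD}, and our achievability argument is the one in \cite{SD}.
Comparing Toeplitz with circulant matrices is classical \cite{Gray}, and doing so
by rank and interlacing is a known device \cite{Tyr}. Averaging over a boundary
phase comes from Floquet--Bloch theory \cite[Sec.~XIII.16]{RS}. Our contribution
is the short route assembled from them.

Chapter~\ref{ch:prelim} lists the textbook facts that we use, and
Chapter~\ref{ch:model} specifies the channel. Chapter~\ref{ch:cap} states the
theorems, and Chapter~\ref{ch:concl} concludes. The two proofs are given in
Appendices~\ref{app:one} and~\ref{app:two}.

\chapter{Preliminaries}
\label{ch:prelim}
\section{Notations}
Vectors and matrices are bold, and $(\cdot)^*$ is the conjugate transpose.
Eigenvalues of Hermitian matrices are listed in nonincreasing order, starting
from index $0$. Logarithms are natural; rates in bits are obtained by dividing
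by $\log 2$. For a $2\pi$-periodic function, $\avg{\cdot}$ is the mean over one
period. For $\Delta>0$ and $\lambda\ge0$, put
\[
q_\Delta(\lambda)=\max\{\Delta-1/\lambda,\,0\},\qquad
\ell_\Delta(\lambda)=\log\max\{\Delta\lambda,\,1\},
\]
with $q_\Delta(0)=0$. These are the power and twice the rate that water-filling
at level $\Delta$ assigns to a gain $\lambda$, and
$\ell_\Delta(\lambda)=\log(1+q_\Delta(\lambda)\lambda)$.

\section{Standard Results}
Besides Fano's inequality, data processing and the concavity of $\log\det$, we
use two facts.

\begin{fact}[Memoryless Gaussian channel {\cite[Sec.~9.1]{EK}, \cite[Ch.~9]{CT}}]
\label{f:gauss}
Let $\m y=\m G\m x+\m w$, where $\m w\sim\mathcal N(\m 0,\Cw)$ is independent of
$\m x$ and $\Cw\succ0$. Suppose that $\Gam=\m G^T\Cw^{-1}\m G$ is nonzero, with
eigenvalues $\lambda_k$. Given $\mathcal E>0$, choose $\Delta$ so that
$\sum_k q_\Delta(\lambda_k)=\mathcal E$, and put
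$\Phi=\frac12\sum_k\ell_\Delta(\lambda_k)$.
\begin{enumerate}
\item[(a)] If $\E\|\m x\|^2\le\mathcal E$, then $I(\m x;\m y)\le\Phi$. If $\m x$
is Gaussian with covariance $\m X$, then
$I(\m x;\m y)=\frac12\log\det(\m I+\Gam\m X)$.
\item[(b)] Let $\Phi'<\Phi$. For $t$ uses with independent noise, there are codes
with at least $e^{t\Phi'}$ codewords, each of energy at most $t\mathcal E$,
whose error probability tends to $0$ as $t\to\infty$.
\end{enumerate}
\end{fact}

\begin{fact}[Weyl's inequalities {\cite[Sec.~4.3]{HJ}}]
\label{f:weyl}
Let $\m A$ and $\m B$ be Hermitian, with $\m B-\m A$ positive semidefinite of
rank at most $s$. Then $\lambda_{k+s}(\m B)\le\lambda_k(\m A)\le\lambda_k(\m B)$,
each inequality holding whenever its indices are in range.
\end{fact}

\chapter{Channel Model}
\label{ch:model}
We use the model and the operational definitions of \cite{SD}. The real channel
output is
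\begin{equation}
\label{eq:channel}
r[m]=\sum_{l=0}^{L-1}g[m,l]\,x[m-l]+w[m],
\end{equation}
where $w$ is a zero-mean Gaussian process independent of the input, with
covariance $c(m,m')=\E\{w[m]w[m']\}$. The assumptions are as follows.
\begin{itemize}
\item \emph{Periodicity.} For some positive integer $P$, we have
$g[m+P,l]=g[m,l]$ and $c(m+P,m'+P)=c(m,m')$.
\item \emph{Finite memory.} We have $g[m,l]=0$ unless $0\le l<L$, and $c(m,m')=0$
if $|m-m'|\ge L$.
\item \emph{Nondegeneracy.} Every finite set of noise samples has a nonsingular
covariance matrix.
\end{itemize}
In the notation of \cite{SD}, $P=N_{lcm}$ and $L=\max\{L_{isi},L_{corr}\}$. We
take $g\not\equiv0$ and a power limit $\rho>0$, since otherwise the capacity is
zero.

A code of length $n$ maps a message, uniform on a finite set $\mathcal M$ and
independent of the noise, to inputs $x[0],\dots,x[n-1]$ that satisfy
\begin{equation}
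\label{eq:power}
\frac1n\sum_{m=0}^{n-1}\E\{x[m]^2\}\le\rho .
\end{equation}
The decoder observes $r[0],\dots,r[n-1]$. The initial state
$\m s_0\in\mathbb R^{2(L-1)}$ lists the values of $x[m]$ and $w[m]$ for
$-L<m<0$, and is known at neither end. Let $P_e(\m s_0)$ be the average error
probability given this state.

\begin{definition}
A rate $R$ is achievable if, for all $\epsilon,\gamma>0$ and all sufficiently
large $n$, some code of length $n$ has $\log|\mathcal M|\ge n(R-\gamma)$ and
$\sup_{\m s_0}P_e(\m s_0)<\epsilon$. The capacity $C$ is the supremum of the
achievable rates.
\end{definition}

\chapter{The Capacity of Discrete-Time NB-PLC Channels}
\label{ch:cap}
Let $\Km=\lceil L/P\rceil$. For an integer $K>\Km$, put $N=KP$, and consider the
window of output times $\W=\{L-1,\dots,N-1\}$.

\begin{lemma}
\label{lem:guard}
Let $m\in\W$. Then
\begin{enumerate}
\item[(a)] $g[m,m-m']=0$ unless $0\le m'<N$;
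\item[(b)] $c(m,m')=0$ if $m'<0$, or if $m'\in\W+iN$ for an integer $i\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
A nonzero tap requires $m-L+1\le m'\le m$, which gives (a). In both cases of (b)
we have $|m-m'|\ge L$, because $m\ge L-1$ and two points of $\W$ differ by at
most $N-L$.
\end{proof}

By part (a), the outputs in $\W$ form the vector
\begin{equation}
\label{eq:block}
\m y=\m G\m x+\m w,\qquad
\m G=\big(g[m,m-m']\big)_{m\in\W,\;0\le m'<N},
\end{equation}
where $\m x=(x[0],\dots,x[N-1])^T$ and $\m w$ has covariance
$\Cw=(c(m,m'))_{m,m'\in\W}\succ0$. The window contains a full period, so
$\m G\neq\m 0$. Let $\lambda_0,\dots,\lambda_{N-1}$ be the eigenvalues of
$\Gam=\m G^T\Cw^{-1}\m G$, and define $\Delta_K$ and $R_K$ by
\[
\sum_{k=0}^{N-1}q_{\Delta_K}(\lambda_k)=N\rho,\qquad
R_K=\frac1{2N}\sum_{k=0}^{N-1}\ell_{\Delta_K}(\lambda_k).
\]
The main theorem of \cite{SD} reads as follows.

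\begin{theorem}
\label{thm:one}
The channel \eqref{eq:channel} under the constraint \eqref{eq:power} has capacity
$C=\lim_{K\to\infty}R_K$.
\end{theorem}
\noindent{\em Proof:} See Appendix~\ref{app:one}.
\medskip

To evaluate the limit, fix a positive multiple $N_0$ of $P$ and group the samples
into vectors of length $N_0$. The transfer matrix and the noise spectral density
of the grouped channel have the entries
\[
\m H(\omega)_{u,v}=\sum_{l}g[u,\,lN_0+u-v]\,e^{-j\omega l},\qquad
\m S(\omega)_{u,v}=\sum_{l}c(lN_0+u,\,v)\,e^{-j\omega l},
\]
for $0\le u,v<N_0$. Both sums are finite, and $\m S(\omega)\succeq0$. Where
$\m S(\omega)$ is invertible, let $\tilde\lambda_k(\omega)$, $0\le k<N_0$, be the
eigenvalues of
\[
\Sig(\omega)=\m H(\omega)^*\,\m S(\omega)^{-1}\,\m H(\omega).
\]
The choice $N_0=\Km P$ in the next statement gives \cite[Thm.~2]{SD}.

\begin{theorem}
\label{thm:two}
The matrix $\m S(\omega)$ is invertible for all but finitely many
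$\omega\in[-\pi,\pi)$, and there is a unique $\Delta>0$ with
\begin{equation}
\label{eq:level}
\frac1{2\pi}\sum_{k=0}^{N_0-1}\int_{-\pi}^{\pi}
q_\Delta\big(\tilde\lambda_k(\omega)\big)\,d\omega=N_0\,\rho .
\end{equation}
The capacity is
\begin{equation}
\label{eq:integral}
C=\frac1{4\pi N_0}\sum_{k=0}^{N_0-1}\int_{-\pi}^{\pi}
\ell_\Delta\big(\tilde\lambda_k(\omega)\big)\,d\omega .
\end{equation}
It is attained by a zero-mean Gaussian input process $x$ that is cyclostationary
with period $N_0$: this process has average power $\rho$, and
$\frac1nI(x;r[0],\dots,r[n-1])\to C$.
\end{theorem}
\noindent{\em Proof:} See Appendix~\ref{app:two}.
\medskip

\noindent{\bf Comment 1.}
The theorem of \cite{BW} assumes that $\m H(\omega)$ and $\m S(\omega)$ are
nonsingular; see \cite[Secs.~II--III]{LC}, where the condition on $\m H$ is
relaxed. We need neither assumption. For example, the noise $w[m]=v[m]-v[m-1]$,
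with $v$ white, is covered although $\m S(0)$ is singular.
\medskip

\noindent{\bf Comment 2.}
Take $N_0=P$, and suppose that
$\Lambda=\sup_\omega\tilde\lambda_0(\omega)$ is finite, as it is when $\m S$ is
nowhere singular. Then \eqref{eq:chain} below, with $T=\log(\Delta\Lambda)$,
shows that
\[
0\le C-R_K\le\frac{L-1}{2KP}\,\log(\Delta\Lambda)\qquad\text{for all }K>\Km .
\]

\chapter{Conclusions}
\label{ch:concl}
Both capacity formulas of \cite{SD} follow from the memoryless Gaussian coding
theorem and finite-dimensional matrix inequalities. The memory of the channel is
handled entirely by Lemma~\ref{lem:guard}, which makes successive windows
independent and also hides the wrap-around of a circular channel. We have not
revisited the discussion in \cite{SD} of noise with infinite correlation length
or of outage, which lies outside the two theorems.

\appendix
\chapter{Proof of Thm.~\ref{thm:one}}
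\label{app:one}

\noindent{\bf Achievability: $R_K\le C$ for every $K>\Km$.}
Given $n$, split the first $tN$ time slots into $t=\lfloor n/N\rfloor$ blocks,
and send zeros in the remaining slots. Let the decoder read only the windows
$\W+iN$, $0\le i<t$. By periodicity and Lemma~\ref{lem:guard}(a), each window is
a copy of \eqref{eq:block} driven by the inputs of its own block. By
Lemma~\ref{lem:guard}(b), the noise vectors of these windows and the noise before
time $0$ are mutually uncorrelated, and hence independent, being jointly
Gaussian. For every $\m s_0$, the decoder therefore sees $t$ independent uses of
\eqref{eq:block}. Apply Fact~\ref{f:gauss}(b) with $\mathcal E=N\rho$ and
$\Phi=NR_K$. Since $tN/n\to1$, every rate below $R_K$ is achievable.
\medskip

\noindent{\bf Converse: $C\le\liminf_K R_K$.}
Let $R$ be achievable, and fix $\epsilon\in(0,1)$ and $\gamma>0$. Put
$D=\Km P\ge L$. For large $K$, take a code of length $n=N-D$ with
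$\log|\mathcal M|\ge n(R-\gamma)$ and $\sup_{\m s_0}P_e(\m s_0)<\epsilon$. Set
the input part of $\m s_0$ to zero and average over its noise part. This shows
that the error probability is at most $\epsilon$ when the codeword is preceded by
zeros and the noise has its unconditional law. The same holds if the transmission
is delayed by $D$, which is a multiple of the period. The delayed decoder reads
only $r[D],\dots,r[N-1]$. These are coordinates of $\m y$ in \eqref{eq:block},
where $\m x$ consists of $D$ zeros followed by the codeword, so that
$\E\|\m x\|^2\le N\rho$. Fano's inequality, data processing and
Fact~\ref{f:gauss}(a) give
\[
(1-\epsilon)(N-D)(R-\gamma)-\log2\;\le\;I(\m x;\m y)\;\le\;NR_K .
\]
Divide by $N$, let $K\to\infty$, and then let $\epsilon,\gamma\to0$. We obtain
$R\le\liminf_K R_K$.
\medskip

Together, the two parts give $\limsup_K R_K\le C\le\liminf_K R_K$.
\hfill$\blacksquare$

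\chapter{Proof of Thm.~\ref{thm:two}}
\label{app:two}
Take $N=KP=BN_0$, with $B$ an integer and $K>\Km$. For real $\theta$, put
$\omega_b=\theta+2\pi b/B$. Let $\m U_\theta$ be the $N\times N$ unitary matrix
whose $(a,b)$ block is $B^{-1/2}e^{ja\omega_b}\m I_{N_0}$, for $0\le a,b<B$. To a
$2\pi$-periodic $N_0\times N_0$ matrix function $\m F$, associate
\[
\m F_\theta=\m U_\theta\,
\mathrm{diag}\big(\m F(\omega_0),\dots,\m F(\omega_{B-1})\big)\,\m U_\theta^* .
\]
The map $\m F\mapsto\m F_\theta$ respects products, adjoints and inverses, and
\begin{equation}
\label{eq:blocks}
\text{the $(a,a')$ block of $\m F_\theta$ is }\;
\frac1B\sum_{b=0}^{B-1}\m F(\omega_b)\,e^{j(a-a')\omega_b}.
\end{equation}

\begin{lemma}
\label{lem:rank}
The matrix $\m S(\omega)$ is singular at only finitely many points per period.
Whenever $\m S_\theta$ is invertible, $\Sig_\theta-\Gam$ is positive semidefinite
of rank at most $L-1$.
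\end{lemma}
\begin{proof}
Let $(\m F,f(m,m'))$ be either $(\m H,g[m,m-m'])$ or $(\m S,c(m,m'))$. In both
cases $\m F(\omega)_{u,v}=\sum_l f(lN_0+u,v)e^{-j\omega l}$. Substitute this in
\eqref{eq:blocks}. The sum over $b$ keeps only the terms $l=a-a'-iB$ with $i$ an
integer, so periodicity gives
\[
(\m F_\theta)_{m,m'}=\sum_{i\in\mathbb Z}f(m,\,m'+iN)\,e^{jiB\theta},
\qquad 0\le m,m'<N .
\]
By Lemma~\ref{lem:guard}, the terms with $i\ne0$ vanish for $\m H$ when $m\in\W$,
and for $\m S$ when $m,m'\in\W$. Hence, if $\m J$ is the matrix that selects the
coordinates in $\W$, then for every $\theta$
\begin{equation}
\label{eq:compress}
\m J\m H_\theta=\m G,\qquad \m J\m S_\theta\m J^*=\Cw .
\end{equation}

In particular, $\m S_\theta$ has rank at least $N-L+1$. If $\det\m S$ vanished
identically, this rank would be at most $N-B$, which is impossible for $B\ge L$.
So $\det\m S$ is a nonzero trigonometric polynomial, and the first claim follows.

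For the second claim, put $\m Y=\m S_\theta^{-1/2}\m H_\theta$ and
$\m A=\m S_\theta^{1/2}\m J^*$. By \eqref{eq:compress}, $\m A^*\m Y=\m G$ and
$\m A^*\m A=\Cw$. Thus $\Proj=\m A\Cw^{-1}\m A^*$ is an orthogonal projection of
rank $N-L+1$, and $\Sig_\theta-\Gam=\m Y^*(\m I-\Proj)\m Y$.
\end{proof}

From now on we ignore the finitely many singular values of $\omega$ and $\theta$
in each period. Since $\m H$ is a nonzero trigonometric polynomial,
$\Sig(\omega)\ne\m 0$ almost everywhere. The left side of \eqref{eq:level} is
therefore continuous in $\Delta$, tends to $0$ as $\Delta\to0$, is unbounded, and
increases strictly once it is positive. So \eqref{eq:level} has a unique solution
$\Delta$. Write $q=q_\Delta$ and $\ell=\ell_\Delta$, and let $C^\star$ be the
right side of \eqref{eq:integral}. It is finite, because
$\|\Sig\|\le\mathrm{const}/\det\m S$ and the zeros of $\det\m S$ have finite
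order.

The eigenvalues $\mu_0(\theta),\dots,\mu_{N-1}(\theta)$ of $\Sig_\theta$ are
those of $\Sig(\omega_0),\dots,\Sig(\omega_{B-1})$ taken together. Hence, for
every measurable $\phi\ge0$,
\begin{equation}
\label{eq:mean}
\frac1N\Big\langle\sum_k\phi(\mu_k)\Big\rangle
=\frac1{N_0}\Big\langle\sum_k\phi(\tilde\lambda_k)\Big\rangle .
\end{equation}
This mean equals $\rho$ for $\phi=q$, and $2C^\star$ for $\phi=\ell$.
\medskip

\noindent{\bf Upper bound.}
Lemma~\ref{lem:rank} and Fact~\ref{f:weyl} give $\lambda_k\le\mu_k(\theta)$. For
$\mu\ge0$, the concave function $p\mapsto\log(1+p\mu)-p/\Delta$ is maximized over
$p\ge0$ at $p=q(\mu)$. With $p_k=q_{\Delta_K}(\lambda_k)$, we therefore have
\[
2NR_K=\sum_k\log(1+p_k\lambda_k)\le\sum_k\log(1+p_k\mu_k)
\le\sum_k\ell(\mu_k)+\frac1\Delta\Big(N\rho-\sum_kq(\mu_k)\Big).
\]
Averaging over $\theta$ and using \eqref{eq:mean} gives $R_K\le C^\star$.
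\medskip

\noindent{\bf Lower bound.}
Let $\m Q(\omega)=q(\Sig(\omega))$, where $q$ acts on the eigenvalues. This
function is bounded and positive semidefinite, and
$\m Q(-\omega)=\overline{\m Q(\omega)}$. It is thus the spectral density of a
real, zero-mean, stationary Gaussian vector process. Reading its coordinates in
order gives a Gaussian process $x$ that is cyclostationary with period $N_0$ and,
by \eqref{eq:level}, has average power $\rho$. By \eqref{eq:blocks}, the $(a,a')$
block of $\avg{\m Q_\theta}$ is $\langle\m Q(\omega)e^{j(a-a')\omega}\rangle$. So
$\avg{\m Q_\theta}$ is exactly the covariance of $\m x=(x[0],\dots,x[N-1])^T$,
and its trace is $N\rho$.

Let $I_N=I(\m x;\m y)$ for this input in \eqref{eq:block}. By
Fact~\ref{f:gauss}(a), $I_N\le NR_K$. The same fact and the concavity of
$\log\det$ give
\[
2I_N=\log\det\big(\m I+\Gam^{1/2}\avg{\m Q_\theta}\Gam^{1/2}\big)
\ge\Big\langle\log\det\big(\m I+\m Q_\theta^{1/2}\,\Gam\,\m Q_\theta^{1/2}\big)
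\Big\rangle ,
\]
where we also used $\det(\m I+\m X\m X^*)=\det(\m I+\m X^*\m X)$. Since
$\m Q_\theta=q(\Sig_\theta)$, the matrix
$\m I+\m Q_\theta^{1/2}\Sig_\theta\m Q_\theta^{1/2}$ has the eigenvalues
$e^{\ell(\mu_k)}$, in nonincreasing order. By Lemma~\ref{lem:rank}, it exceeds
$\m I+\m Q_\theta^{1/2}\Gam\m Q_\theta^{1/2}$ by a positive semidefinite matrix
of rank at most $L-1$. All eigenvalues of the smaller matrix are at least $1$, so
Fact~\ref{f:weyl} yields, for every $T>0$,
\[
\log\det\big(\m I+\m Q_\theta^{1/2}\,\Gam\,\m Q_\theta^{1/2}\big)
\ge\sum_{k=L-1}^{N-1}\ell(\mu_k)
\ge\sum_{k=0}^{N-1}\min\{\ell(\mu_k),T\}-(L-1)T .
\]
Average over $\theta$, apply \eqref{eq:mean}, and append the upper bound:
\begin{equation}
\label{eq:chain}
\frac1{2N_0}\Big\langle\sum_k\min\{\ell(\tilde\lambda_k),T\}\Big\rangle
-\frac{(L-1)T}{2N}\;\le\;\frac{I_N}{N}\;\le\;R_K\;\le\;C^\star .
\end{equation}
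Let $B\to\infty$ and then $T\to\infty$. By monotone convergence, both $I_N/N$ and
$R_K$ tend to $C^\star$ as $B\to\infty$. Thm.~\ref{thm:one} now gives
$C=C^\star$.

Finally, put $i_n=I(x;r[0],\dots,r[n-1])$, which is nondecreasing in $n$. By
Lemma~\ref{lem:guard}(a), $I_N$ is the mutual information between the whole
process $x$ and the outputs in $\W$. The joint law of $x$ and $r$ is invariant
under a shift by $LN_0$, and this shift moves $\{0,\dots,N-1\}$ into the window
of the block of length $N+LN_0$. Therefore $I_N\le i_N\le I_{N+LN_0}$ for all
large multiples $N$ of $N_0$, and $i_n/n\to C$.
\hfill$\blacksquare$

\end{document}
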